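\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\ff{{\mathfrak f}}
\def\Meas{{\mathrm{Meas}}}
\def\Sur{{\mathrm{Sur}}}
\def\Aut{{\mathrm{Aut}}}
\def\GL{{\mathrm{GL}}}
\def\ini{{\mathrm{in}}}
\def\ab{{\mathrm{ab}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{The Frequency of Infinite $p$-class Towers of Real Quadratic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime. Boston, Bush and Hajir proposed a probability measure for the $p$-class tower group of a real quadratic field. We determine the order of magnitude of the mass that it gives to infinite groups: this mass lies between $p^{-12}$ and $2p^{-12}+O(p^{-13})$. The lower bound is the Golod--Shafarevich theorem. The upper bound is a converse to that theorem, and requires us to prove that groups with very degenerate relations are almost surely finite. For real quadratic extensions of $\F_q(t)$, with $q$ large, odd and $q\not\equiv0,1 \pmod p$, it follows unconditionally that the proportion with an infinite $p$-class tower has order $p^{-12}$. Over $\Q$ the same conclusion depends on the heuristics.
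\end{abstract}

\maketitle

\section{Introduction}

In 1964, Golod and Shafarevich \cite{GS} showed that the Galois group $G_K$ of the maximal unramified pro-$p$ extension of a number field $K$ can be infinite. Let $p$ be odd and $K$ quadratic. Then $G_K$ is finite if the class group of $K$ has $p$-rank at most $1$. By work of Koch and Venkov \cite{KV} and Schoof \cite{Schoof}, it is infinite if the $p$-rank is at least $3$. In rank $2$ no general criterion is known. Since rank $2$ is expected to be far more common than rank $3$, these results do not say, even roughly, how often the tower is infinite.

Boston, Bush and Hajir \cite{BBH1,BBH2} made this question precise. Extending the heuristics of Cohen and Lenstra \cite{CL}, they modelled $G_K$ by a pro-$p$ group with random relations, and in the appendix of \cite{BBH2} they defined their measure on infinite groups as well. Let $\iota_p$ be the total measure of the infinite groups in the real quadratic case. The results above give $p^{-12}\le\iota_p\ll p^{-6}$. We prove that the lower bound is of the correct order:
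\[
p^{-12}\ \le\ \iota_p\ \le\ 2p^{-12}+O(p^{-13}).
\]
More precisely, outside a set of measure $O(p^{-13})$, an infinite group either has rank $3$, or has rank $2$ and no cubic term in any relation. Combining this with the moment calculations of Landesman and Levy \cite{LL}, we obtain an unconditional density theorem for function fields.

The closest earlier work concerns imaginary quadratic fields, where a group of rank $2$ has two relations. Pink and Rubio \cite{PR} raised the question of how often it is finite. For $p>3$, Pink \cite{Pink} showed that if the cubic terms of the relations are linearly independent, then the group is $p$-adic analytic and almost surely finite. We follow his plan of passing through analytic groups. Ahlqvist and Pink \cite{AP} studied $p=3$. Luo \cite{Luo} proved that, for $p>3$, the towers of imaginary quadratic fields satisfying Pink's hypothesis are all finite, as McLeman \cite{McL} had conjectured. Ahlqvist and Carlson \cite{AC} found individual fields of rank $2$ that violate this hypothesis, some with finite and some with infinite towers.

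In the real model, the groups of rank $2$ without two independent cubic terms have measure of order $p^{-8}$. To reach the exponent $12$ we must therefore treat several layers of more degenerate presentations. We do this by giving the generators the weights $1$ and $3$. Up to a negligible set, the presentations with a cubic term are then governed by three explicit families of graded Lie algebras, which can be computed by hand.

We do not prove any case of the heuristics over $\Q$. Nor do we determine the leading constant in $\iota_p$; Remark~\ref{rem-constant} says what is missing.

In Section~2, we recall the measure, show that infinite analytic groups form a null set, and reduce the problem to Lie algebras. Section~3 contains the Lie algebra calculations. We prove the main theorem in Section~4 and apply it to quadratic fields in Section~5. An Appendix supplies the passage from moments to frequencies used there. All implied constants are absolute.

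\section{Random Schur$+1$ $\sigma$-groups}

\subsection{Preliminaries}
A \emph{$\sigma$-group} is a pro-$p$ group $G$ with an automorphism $\sigma$ such that $\sigma^2=1$. We write $G^+$ for the subgroup of fixed elements and $G^-$ for the set of inverted elements. For finite $\sigma$-groups we have $|G|=|G^+||G^-|$, and an equivariant surjection $G\to H$ with kernel $N$ induces a surjection $G^-\to H^-$ whose fibers all have size $|N^-|$; see \cite[Section~3]{PR}.

We call $G$ \emph{admissible} if its number of generators $d(G)$, called its rank, is finite and $\sigma$ acts by inversion on the Frattini quotient $G/\Phi(G)$. In that case $G^-$ generates $G$. We write $\gamma_n(G)$ for the lower central series, $D_n(G)$ for the Zassenhaus filtration, and $G_c$ for the maximal quotient of $p$-class at most $c$. Recall that $D_n(G)=\gamma_n(G)G^p$ for $2\le n\le p$.

Let $F$ be the free pro-$p$ group on $g$ generators, each inverted by $\sigma$. The set $X=\Phi(F)^-$ carries a probability measure whose image in $H^-$ is uniform for every finite $\sigma$-quotient $H$ of $\Phi(F)$. For $v\in X^{g+1}$, let $G_v$ be the quotient of $F$ by the closed normal subgroup generated by the entries of $v$. The distribution of $G_v$ is the measure constructed in \cite[Appendix]{BBH2}, and we denote it by $\Meas^{(g)}$.

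Put $\eta_j=\prod_{i=1}^j(1-p^{-i})$. The Cohen--Lenstra probability that a real quadratic field has $p$-rank $g$ is
\[
w_g=p^{-g(g+1)}\frac{\eta_\infty}{\eta_g\,\eta_{g+1}}.
\]
These numbers satisfy the standard moment identity (see \cite{CL})
\begin{equation}\label{eq-CL}
\sum_{g\ge0}w_g\prod_{j=0}^{d-1}(p^g-p^j)=p^{-d}\qquad(d\ge0).
\end{equation}

\begin{definition}
Let $\Meas=\sum_g w_g\Meas^{(g)}$, and let $\iota_p$ be the measure under $\Meas$ of the set of infinite groups.
\end{definition}

A finite group $H$ of $p$-class less than $c$ satisfies $G\cong H$ if and only if $G_c\cong H$. Hence the set of $v$ with $G_v$ finite is open, and $\iota_p$ is well defined.

The next lemma is the argument of \cite{KV,Schoof}.

\begin{lemma}\label{lem-GS}
Let $G$ be admissible of rank $g\ge3$. Suppose that $H^2(G,\F_p)$ has dimension at most $g+1$ and that $\sigma$ acts on it by $-1$. Then $G$ is infinite. In particular, every $G_v$ of rank at least $3$ is infinite.
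\end{lemma}

\begin{proof}
Write $G=F/R$ equivariantly, with $R\subseteq\Phi(F)=D_2(F)$. The space $R/R^p[R,F]$ is dual to $H^2(G,\F_p)$, so $\sigma$ acts on it by $-1$. On the other hand, $\sigma$ acts trivially on $D_2(F)/D_3(F)$, which is spanned by commutators of generators. Thus $R\subseteq D_3(F)$.

If $G$ were finite, the Golod--Shafarevich inequality in Vinberg's form \cite{Vinberg} would give $1-gt+(g+1)t^3>0$ for $0<t<1$. At $t=1/2$ the left side is $(9-3g)/8\le0$. For $G=G_v$, the hypotheses hold because the entries of $v$ span $R/R^p[R,F]$.
\end{proof}

\subsection{Measures of analytic groups}
We write $\Sur_\sigma(G,H)$ for the set of equivariant surjections. The following moment calculation is of the kind introduced in \cite{BW}.

\begin{lemma}\label{lem-moment}
Let $H$ be finite and admissible of rank $d$. The expectation of $|\Sur_\sigma(G,H)|$ under $\Meas^{(g)}$ is
\[
\frac{p^d}{|H^-|}\prod_{j=0}^{d-1}(p^g-p^j).
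\]
Its expectation under $\Meas$ is $1/|H^-|$.
\end{lemma}

\begin{proof}
An equivariant surjection $F\to H$ is a $g$-tuple in $H^-$ that spans $H/\Phi(H)$. There are $|\Phi(H)^-|^g\prod_{j<d}(p^g-p^j)$ such tuples. Each surjection maps $\Phi(F)$ onto $\Phi(H)$, so it kills $v$ with probability $|\Phi(H)^-|^{-(g+1)}$. Now use $|H^-|=p^d|\Phi(H)^-|$ and \eqref{eq-CL}.
\end{proof}

\begin{proposition}\label{prop-analytic}
For every $g$, the set of $v$ for which $G_v$ is an infinite $p$-adic analytic group has measure zero.
\end{proposition}

\begin{proof}
Fix an infinite admissible $\sigma$-group $Q$. We claim that $Q^-$ is infinite. Otherwise $Q^+$ is open, because $h\mapsto h\sigma(h)^{-1}$ embeds $Q/Q^+$ in $Q^-$. Let $U\subseteq Q^+$ be open and normal in $Q$. For $u\in U$ and $h\in Q^-$ we have
\[
huh^{-1}=\sigma(huh^{-1})=h^{-1}uh.
\]
So $u$ commutes with $h^2$, and hence with $h$. Thus $U$ is central, and $[Q,Q]$ is finite by Schur's theorem. The group $Q^{\ab}$ is also finite, being the image of $Q^-$. This contradiction proves the claim.

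It follows that $|Q_c^-|\to\infty$. Applying Lemma~\ref{lem-moment} to $H=Q_c$, we see that almost no $G_v$ surjects equivariantly onto $Q$. It therefore suffices to find a countable list of infinite $\sigma$-groups such that every infinite analytic $\sigma$-group $G$ has a quotient in the list.

Let $\Gamma=G\rtimes\langle\sigma\rangle$, and let $\mathfrak g\ne0$ be its Lie algebra over $\Q_p$. Suppose first that $\mathfrak g\neq[\mathfrak g,\mathfrak g]$. Choose a uniform open normal subgroup $U$ of $\Gamma$. The torsion-free quotient of $U^{\ab}$ is a nonzero $\Z_p$-lattice, so $\Gamma$ has an infinite quotient that is an extension of a finite group by a lattice. There are countably many such extensions: a finite group has finitely many $\Z_p$-lattices of each rank, and each has finite $H^2$.

Suppose next that $\mathfrak g=[\mathfrak g,\mathfrak g]$. The quotient $\mathfrak s$ of $\mathfrak g$ by its radical is nonzero and semisimple. All derivations of $\mathfrak s$ are inner, so the image of $\Gamma$ in $\Aut(\mathfrak s)$ is compact and open. There are countably many semisimple Lie algebras over $\Q_p$, and each $\Aut(\mathfrak s)$ has countably many compact open subgroups.

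In both cases $\Gamma$ has an infinite quotient $\overline\Gamma$ in a fixed countable list. The image of $G$ is the unique Sylow pro-$p$ subgroup of $\overline\Gamma$, and the image of $\sigma$ generates a Sylow $2$-subgroup. So $\overline\Gamma$ determines the image of $G$ as a $\sigma$-group, up to isomorphism.
\end{proof}

In particular, $G_v$ is almost surely finite when $g\le1$.

\subsection{A criterion in rank $2$}\label{sec-criterion}
Let $g=2$ and $p\ge19$. Let $\ff$ be the free Lie algebra over $\F_p$ on $x,y$. Besides the usual degree, we grade it by the \emph{weight}, for which
\[
\mathrm{wt}(y)=1,\qquad\mathrm{wt}(x)=3.
\]
The notation $\ff_n$ always refers to weight. The weight and degree of a monomial have the same parity.

Let $\mathfrak n$ be the quotient of $\ff$ by all terms of degree at least $19$. The Lazard correspondence \cite[Chapter~10]{Khukhro} identifies $F/F^p\gamma_{19}(F)$ with $\mathfrak n$, and its normal subgroups with the ideals of $\mathfrak n$. Inversion becomes negation, and $\sigma$ acts by $(-1)^m$ in degree $m$.

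A random $v\in X^3$ therefore gives three independent uniform elements $r_1,r_2,r_3$ in the span of the monomials of degrees $3,5,\dots,17$. We regard them as elements of $\ff$. Only odd weights $n\ge5$ occur in them. Their components $r_i^{(n)}$ of weights $n=5,7,9,11$ are independent and uniform in $\ff_n$.

\begin{definition}
The triple $(r_1,r_2,r_3)$ is \emph{good} if the ideal it generates in $\mathfrak n$ contains every monomial of degree $18$. A graded quotient $L=\bigoplus L_n$ of $\ff$ is \emph{short} if $L_n=0$ for all $n\ge18$.
\end{definition}

Goodness is unaffected by invertible linear changes of $x,y$ or of $r_1,r_2,r_3$. Let $I$ be the ideal of $\ff$ generated by the $r_i$. Let $\ini(I)$ be the graded ideal spanned by the lowest-weight components of the elements of $I$.

\begin{lemma}\label{lem-criterion}
If $\ff/\ini(I)$ is short, then the triple is good. If the triple is good, then $G_v$ is $p$-adic analytic.
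\end{lemma}

\begin{proof}
Suppose that $\ff/\ini(I)$ is short. Then every monomial of weight at least $18$ is congruent modulo $I$ to a combination of monomials of larger weight. Repeating this, we reach weights at least $55$, and hence degrees at least $19$. Since a monomial of degree $18$ has weight at least $18$, the triple is good.

For a good triple we have $\gamma_{18}(G_v)\subseteq\gamma_{19}(G_v)G_v^p$, so $D_{18}(G_v)=D_{19}(G_v)$. A finitely generated pro-$p$ group with $D_n=D_{n+1}$ for some $n$ is $p$-adic analytic \cite[Theorems~11.4 and~8.1]{DDMS}.
\end{proof}

\section{Graded Lie Algebras}

\subsection{Three families}
We keep $p\ge19$. In any graded quotient $L$ of $\ff$, write $a'=[y,a]$ and put
\[
x_0=x,\qquad x_{i+1}=x_i',\qquad u_{ij}=[x_i,x_j].
\]
Thus $x_i$ has weight $i+3$. We call $i+j$ the \emph{level} of $u_{ij}$. We use two identities throughout:
\begin{align}
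u_{ij}'&=u_{i+1,j}+u_{i,j+1},\label{eq-leibniz}\\
L_n&=L_{n-1}'+[x_0,L_{n-3}]\qquad(n\ge4).\label{eq-span}
\end{align}

By \eqref{eq-span}, if three consecutive $L_n$ vanish, then so do all later ones. By \eqref{eq-leibniz}, if all $u_{ij}$ of level $m$ vanish, then those of level $m+1$ agree up to alternating signs. They then vanish too if $m+1$ is even or if $x_{m+1}=0$.

Setting $s=u_{12}$ and $u=u_{23}$, we obtain the first levels from \eqref{eq-leibniz}:
\begin{equation}\label{eq-low}
\begin{array}{lll}
u_{02}=u_{01}', & & \\[2pt]
u_{03}=u_{01}''-s, & u_{12}=s, & \\[2pt]
u_{04}=u_{01}'''-2s', & u_{13}=s', & \\[2pt]
u_{05}=u_{01}^{(4)}-3s''+u, & u_{14}=s''-u, & u_{23}=u,\\[2pt]
u_{06}=u_{01}^{(5)}-4s'''+3u',\quad & u_{15}=s'''-2u',\quad & u_{24}=u'.
\end{array}
\end{equation}
Here a superscript in parentheses on $u_{01}$ counts primes.

\begin{definition}
For $\alpha,\beta,\gamma\in\F_p$, define graded quotients of $\ff$ by the following relations, of weights $7$, $9$ and $11$:
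\[
\begin{array}{llll}
A(\alpha,\beta,\gamma):\ & u_{01}=\alpha x_4,\ & u_{12}=\beta x_6,\ & u_{23}=\gamma x_8;\\[2pt]
B(\alpha,\beta): & u_{01}=\alpha x_4, & u_{12}=\beta x_6, & x_8=0;\\[2pt]
C(\alpha,\gamma): & u_{01}=\alpha x_4, & x_6=0, & u_{23}=\gamma u_{12}''.
\end{array}
\]
\end{definition}

In the first two families, the Jacobi identity for $x_0,x_1,x_2$ reads
\begin{equation}\label{eq-jacobi}
\alpha(u_{15}-u_{24})-\beta u_{06}=0.
\end{equation}

\begin{lemma}\label{lem-A}
If $4\beta^2\ne3\gamma(\alpha+\beta)$, then $L=A(\alpha,\beta,\gamma)$ is short.
\end{lemma}

\begin{proof}
By \eqref{eq-low}, each $u_{ij}$ of level at most $6$ is a multiple of $x_{i+j+3}$. In particular
\[
u_{06}=(\alpha-4\beta+3\gamma)x_9,\qquad u_{15}=(\beta-2\gamma)x_9,\qquad u_{24}=\gamma x_9.
\]
Equation \eqref{eq-jacobi} becomes $(4\beta^2-3\gamma(\alpha+\beta))x_9=0$. So $x_9=0$, and level $6$ vanishes.

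Put $w=u_{34}$. From \eqref{eq-leibniz} and $u_{09}=u_{19}=0$ we get
\begin{align*}
(u_{07},u_{16},u_{25},u_{34})&=(-1,1,-1,1)\,w,\\
(u_{08},u_{17},u_{26},u_{35})&=(-4,3,-2,1)\,w',\\
(u_{18},u_{27},u_{36},u_{45})&=(-4,7,-9,10)\,w'',\\
(u_{28},u_{37},u_{46},u_{55})&=(-4,11,-20,30)\,w'''.
\end{align*}
Since $u_{55}=0$, we have $w'''=0$. Thus all levels from $10$ on vanish.

By \eqref{eq-span}, $L_n$ is spanned by $x_{n-3}$ for $3\le n\le12$, and $L_{13},L_{14},L_{15}$ are spanned by $u_{34},u_{35},u_{45}$ respectively. For these three elements,
\[
[x_0,u_{ij}]=[u_{0i},x_j]+[x_i,u_{0j}]
\]
is a combination of brackets of level at least $10$, and so is zero. Hence $L_{16}=L_{17}=L_{18}=0$.
\end{proof}

\begin{lemma}\label{lem-B}
If $\alpha+\beta\ne0$, then $L=B(\alpha,\beta)$ is short.
\end{lemma}

\begin{proof}
Each $u_{ij}$ of level at most $4$ is a multiple of $x_{i+j+3}$. Also $u_{05}=u$ and $(u_{06},u_{15},u_{24})=(3,-2,1)u'$. By \eqref{eq-jacobi}, $3(\alpha+\beta)u'=0$, so level $6$ vanishes. With $w=u_{34}$, we have $u_{07}=-w$ and $u_{08}=-4w'$ as before. Since $x_8=0$, it follows that $w'=0$ and that all levels from $8$ on vanish.

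By \eqref{eq-span}, $L_n$ is spanned by $x_{n-3}$ for $3\le n\le10$, $L_{11}$ is spanned by $u_{23}$, $L_{12}=0$, and $L_{13}$ is spanned by $u_{34}$. The elements $[x_0,u_{23}]$ and $[x_0,u_{34}]$ are combinations of brackets of levels $8$ and $10$. Hence $L_{14}=L_{15}=L_{16}=0$.
\end{proof}

\begin{lemma}\label{lem-C}
If $\gamma\notin\{0,3,4/3\}$, then $L=C(\alpha,\gamma)$ is short.
\end{lemma}

\begin{proof}
Here \eqref{eq-low} gives $u_{02}=\alpha x_5$ and
\[
u_{03}=-s,\quad u_{04}=-2s',\quad u_{05}=(\gamma-3)s'',\quad u_{14}=(1-\gamma)s'',\quad u_{06}=(3\gamma-4)s'''.
\]
As $x_6=0$, we get $s'''=0$, and all levels from $6$ on vanish.

Expand $[x_0,u_{12}]$, $[x_2,u_{04}]$, $[x_1,u_{05}]$, $[x_2,u_{05}]$ and $[x_5,u_{12}]$ by the Jacobi identity. Every resulting term contains a bracket of level at least $6$. Therefore
\[
[x_0,s]=[x_2,s']=[x_1,s'']=[x_2,s'']=[x_5,s]=0.
\]
In the same way,
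\[
[x_4,s]=(\gamma-1)[s'',x_2]=0,\qquad \gamma[x_0,s'']=[x_0,u_{23}]=-[x_2,s].
\]
Applying $\mathrm{ad}\,y$ once and twice to $[x_0,s]=0$ gives
\[
[x_0,s']=-[x_1,s],\qquad [x_2,s]+2[x_1,s']+[x_0,s'']=0.
\]

Now use \eqref{eq-span}. The space $L_n$ is spanned by $x_{n-3}$ for $3\le n\le8$, and $L_9,L_{10},L_{11}$ are spanned by $s,s',s''$. Next, $L_{12}=0$ and $L_{13}$ is spanned by $[x_1,s]$. The space $L_{14}$ is spanned by $[x_2,s]$, and also by $[x_0,s'']$. Finally,
\[
[x_0,s'']'=[x_1,s'']=0,\quad [x_0,[x_1,s]]=\alpha[x_4,s]=0,\quad [x_0,[x_2,s]]=\alpha[x_5,s]=0.
\]
Hence $L_{15}=L_{16}=L_{17}=0$.
\end{proof}

\subsection{The exceptional conic}
The locus $4\beta^2=3\gamma(\alpha+\beta)$ does contain infinite-dimensional algebras. For example, in the Witt algebra $[e_i,e_j]=(j-i)e_{i+j}$, the elements $y=e_1$ and $x=2520\,e_3$ satisfy the relations of $A(42,6,1)$. Infinite-dimensional algebras of maximal class generated in weights $1$ and $3$ were classified in characteristic zero in \cite{BKT}. We need to know that the general algebra on the conic is short, and one example will suffice.

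\begin{lemma}\label{lem-point}
The algebra $L=A(0,0,1)$ is short.
\end{lemma}

\begin{proof}
By \eqref{eq-low}, all levels up to $4$ vanish, and
\[
(u_{05},u_{14},u_{23})=(1,-1,1)\,x_8,\qquad(u_{06},u_{15},u_{24})=(3,-2,1)\,x_9.
\]
Both $x_0$ and $x_1$ commute with $x_2$ and $x_3$, and hence with $x_8=[x_2,x_3]$. So $u_{08}=u_{18}=0$. Similarly, $w=u_{34}$ commutes with $x_0$.

By \eqref{eq-leibniz},
\[
u_{25}=x_{10}-w,\qquad u_{16}=-3x_{10}+w,\qquad u_{07}=6x_{10}-w,
\]
and then
\[
u_{35}=w',\qquad u_{26}=x_{11}-2w',\qquad u_{17}=-4x_{11}+3w',\qquad u_{08}=10x_{11}-4w'.
\]
Thus $w'=\frac52x_{11}$. We claim that for $8\le m\le12$ the element $u_{i,m-i}$ is the following multiple of $x_{m+3}$.
\[
\begin{array}{|c|cccccc|}
\hline
m & i=0&1&2&3&4&5\\
\hline
8& 0&7/2&-4&5/2& & \\
9& 0&0&7/2&-15/2&10& \\
10& 21&-21&21&-35/2&10& \\
11& 18&3&-24&45&-125/2&145/2\\
12& -189&207&-204&180&-135&145/2\\
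\hline
\end{array}
\]

Row $8$ has been computed. By \eqref{eq-leibniz}, each level is determined by the preceding one and any one of its own entries. For rows $9$, $10$ and $12$ we use $u_{18}=0$, $u_{55}=0$ and $u_{66}=0$. For row $11$, identity \eqref{eq-leibniz} gives $u_{0,11}+u_{38}=63x_{14}$. Applying $\mathrm{ad}\,y$ to $[x_0,w]=0$ gives $[x_1,w]=-\frac52u_{0,11}$, while the Jacobi identity gives $[x_1,w]=[x_3,u_{14}]=-u_{38}$. So $u_{0,11}=18x_{14}$, which proves the claim.

The identity $[x_0,u_{45}]=[x_4,u_{05}]$ now says that $10u_{0,12}=u_{48}$, that is, $1755\,x_{15}=0$. Since $1755=3^3\cdot5\cdot13$, we have $x_{15}=0$. So level $12$ vanishes, and $u_{0,13}=u_{49}$. The identity $[x_0,u_{46}]=[x_4,u_{06}]$ says that $10u_{0,13}=3u_{49}$. Hence level $13$ vanishes, and therefore so does level $14$.

By \eqref{eq-span}, $L_n$ is spanned by $x_{n-3}$ for $3\le n\le18$, together with $w$ when $n=13$. In particular $L_{18}=0$. The spaces $L_{19}$ and $L_{20}$ are then spanned by $u_{0,13}=0$ and $u_{0,14}=0$.
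\end{proof}

\begin{corollary}\label{cor-A}
The algebra $A(\alpha,\beta,\gamma)$ is short for all but $O(p)$ triples in $\F_p^3$.
\end{corollary}

\begin{proof}
For $n=18,19,20$, the weight $n$ part of the ideal of relations is the row space of a matrix of absolutely bounded size. Its entries are polynomials of degree at most $1$ in $\alpha,\beta,\gamma$. By Lemma~\ref{lem-point}, this matrix has a minor of size $\dim\ff_n$ that is nonzero at $(0,0,1)$. Let $\Delta$ be the product of the three minors. If $A(\alpha,\beta,\gamma)$ is not short, then $\Delta=0$, and also $4\beta^2=3\gamma(\alpha+\beta)$ by Lemma~\ref{lem-A}.

If $\gamma=0$ then $\beta=0$, which accounts for at most $p$ triples. If $\gamma\ne0$, substitute $\alpha=4\beta^2/(3\gamma)-\beta$ in $\Delta$ and clear denominators. We obtain a polynomial in $\beta,\gamma$ of bounded degree that is nonzero at $(0,1)$. It has $O(p)$ zeros.
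\end{proof}

\section{The Measure of the Infinite Groups}

We return to the random triple $(r_1,r_2,r_3)$ of Section~\ref{sec-criterion}. The \emph{cubic part} of $r_i$ is its component of degree $3$. It lies in the plane with basis $x_2,u_{01}$. The spaces $\ff_5$, $\ff_7$ and $\ff_9$ have the bases
\[
\{x_2\},\qquad\{x_4,u_{01}\},\qquad\{x_6,u_{03},u_{12}\}.
\]

\begin{proposition}\label{prop-count}
For $p\ge19$, the probability that some $r_i$ has nonzero cubic part and the triple is not good is $O(p^{-7})$.
\end{proposition}

\begin{proof}
Write $L=\ff/\ini(I)$. By Lemma~\ref{lem-criterion}, the triple is good whenever $L$ is short.

If the cubic parts span a plane, then $\ini(I)$ contains $x_2$ and an element $u_{01}-\alpha x_4$. So $x_2=u_{01}=0$ in $L$. Thus $L$ is spanned by $y,x_0,x_1$, and is short.

Suppose that the cubic parts span a line. Let $E$ be the event that the cubic part of $r_1$ is a nonzero multiple of $u_{01}$ and that those of $r_2,r_3$ vanish. Its probability is at most $p^{-5}$. Every element of degree $3$ has the form $[a,[x,y]]$ with $a$ a linear combination of $x$ and $y$. Hence the triples under consideration are covered by $(p+1)(p^2+p+1)$ translates of $E$ under $\GL_2(\F_p)\times\GL_3(\F_p)$. This group preserves both the measure and goodness. It is therefore enough to prove that
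\begin{equation}\label{eq-goal}
\mathrm{Prob}(L\text{ is not short}\mid E)=O(p^{-5}).
\end{equation}
Condition on $E$, and scale $r_1$ so that its lowest-weight component is $u_{01}-\alpha x_4$. Here $\alpha$ is uniform in $\F_p$. We examine $r_2$ and $r_3$ one weight at a time.

\emph{Weight $7$.} The components $r_2^{(7)},r_3^{(7)}$ are uniform multiples of $x_4$. If either is nonzero, then $x_4=u_{01}=0$ in $L$. From $u_{04}=u_{14}=0$ and \eqref{eq-low} we get $s'=0$ and $u_{23}=0$. So $L$ is a quotient of $C(0,1)$, and is short. We may therefore assume that both components vanish, an event of probability $p^{-2}$.

\emph{Weight $9$.} The element $r_1''\in I$ has lowest-weight component $u_{03}+u_{12}-\alpha x_6$. Subtract multiples of it from $r_2$ and $r_3$ so that $r_2^{(9)},r_3^{(9)}$ lie in the plane $V$ spanned by $x_6$ and $u_{12}$. They are then independent and uniform in $V$. The components of weight $11$ remain uniform, and independent of everything examined so far.

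If $r_2^{(9)},r_3^{(9)}$ span $V$, then $L$ is a quotient of $B(\alpha,1-\alpha)$, and is short. They both vanish with probability $p^{-4}$. In the remaining case, of probability $O(p^{-1})$, they span a line, which is uniform among the $p+1$ lines of $V$. After a linear change of $r_2,r_3$ depending only on these components, we have $r_3^{(9)}=0$ and
\[
\text{(a)}\quad r_2^{(9)}=u_{12}-\beta x_6,\qquad\text{or}\qquad\text{(b)}\quad r_2^{(9)}=x_6.
\]
Case (b) has conditional probability $1/(p+1)$. In case (a), the pair $(\alpha,\beta)$ is uniform.

\emph{Weight $11$.} The component $r_3^{(11)}$ lies in $\ini(I)$ and is uniform in $\ff_{11}$. Consider the quotient of $\ff$ by $r_1^{(7)}$ and $r_2^{(9)}$. By \eqref{eq-span} and \eqref{eq-low}, its weight $11$ part is spanned by $u_{23}$ and $e$, where $e=x_8$ in case (a) and $e=u_{12}''$ in case (b). So the image of $r_3^{(11)}$ is distributed as $c_1u_{23}-c_2e$, with $(c_1,c_2)$ uniform in $\F_p^2$.

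In case (a) with $c_1\ne0$, the algebra $L$ is a quotient of $A(\alpha,\beta,c_2/c_1)$, whose parameters are uniform. By Corollary~\ref{cor-A}, it fails to be short with probability $O(p^{-2})$. In case (a) with $c_1=0$, Lemma~\ref{lem-B} shows that $L$ is short unless $c_2=0$ or $\alpha+\beta=0$. This contributes at most $2p^{-2}$.

In case (b), Lemma~\ref{lem-C} shows that $L$ is short unless $c_1=0$ or $c_2/c_1\in\{0,3,4/3\}$. This contributes at most $4/(p(p+1))$.

Altogether, the probability in \eqref{eq-goal} is at most
\[
p^{-2}\bigl(p^{-4}+O(p^{-1})\,O(p^{-2})\bigr)=O(p^{-5}).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm-main}
For every odd prime $p$,
\[
p^{-12}\ \le\ \sum_{g\ge3}w_g\ \le\ \iota_p\ \le\ 2p^{-12}+O(p^{-13}).
\]
Outside a set of measure $O(p^{-13})$, an infinite group either has rank $3$, or has rank $2$ with all of its relations in $D_4(F)$.
\end{theorem}

\begin{proof}
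The lower bounds follow from Lemma~\ref{lem-GS} and from $w_3\ge p^{-12}$, which holds because $\eta_\infty/\eta_4\ge1-p^{-1}\ge\eta_3$. For the remaining assertions we may assume $p\ge19$, by enlarging the implied constant.

By Proposition~\ref{prop-analytic}, ranks $0$ and $1$ contribute nothing to $\iota_p$. Rank $3$ contributes $w_3=p^{-12}+O(p^{-13})$, and larger ranks contribute $O(p^{-20})$.

In rank $2$, a good triple gives an analytic group by Lemma~\ref{lem-criterion}. By Proposition~\ref{prop-analytic}, the infinite groups that arise from good triples form a null set. By Proposition~\ref{prop-count}, the infinite groups with a nonzero cubic part have $\Meas^{(2)}$-measure $O(p^{-7})$. All cubic parts vanish with probability $p^{-6}$, and this happens exactly when all relations lie in $D_4(F)$. Multiplying by $w_2=p^{-6}+O(p^{-7})$ completes the proof.
\end{proof}

\begin{remark}\label{rem-constant}
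The gap between the constants $1$ and $2$ comes entirely from groups of rank $2$ with three relations of depth $5$. The Golod--Shafarevich inequality does not apply to a general such group, since $1-2t+3t^5>0$ on $(0,1)$. One triple of homogeneous Lie polynomials of degree $5$ over $\Q$ with a finite-dimensional quotient would give $\iota_p\sim p^{-12}$, by the argument with minors in Corollary~\ref{cor-A}. We have not carried out this larger calculation.
\end{remark}

\section{Densities of Quadratic Fields}

\subsection{Number fields}
We order real quadratic fields by discriminant.

\begin{corollary}\label{cor-Q}
Assume the Cohen--Lenstra conjecture for the $p$-ranks of real quadratic fields, and the conjecture of \cite[Section~3]{BBH2} for finite groups. Then the lower and upper densities of the real quadratic fields with infinite $p$-class tower lie between $p^{-12}$ and $2p^{-12}+O(p^{-13})$.
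\end{corollary}

\begin{proof}
By \cite[Section~2.1]{BBH2}, the group $G_K$ satisfies the hypotheses of Lemma~\ref{lem-GS} whenever its rank is at least $3$. So the lower density is at least $1-w_0-w_1-w_2$.

Given $\varepsilon>0$, choose finitely many finite groups whose total measure exceeds $1-\iota_p-\varepsilon$. By assumption, this total is the density of the fields having one of these tower groups. So the upper density is at most $\iota_p+\varepsilon$. Now apply Theorem~\ref{thm-main}.
\end{proof}

\subsection{Function fields}
Let $q$ be an odd prime power with $p\nmid q(q-1)$. A quadratic extension $K$ of $\F_q(t)$ is \emph{real} if the place $\infty$ splits in it. Let $G_K$ be the Galois group of the maximal unramified pro-$p$ extension of $K$ in which both places above $\infty$ split completely. A lift of order $2$ of the nontrivial automorphism of $K/\F_q(t)$ makes $G_K$ a $\sigma$-group. We include the standard analogue of Shafarevich's bound on relations.

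\begin{lemma}\label{lem-ff}
The group $G_K$ is admissible. The space $H^2(G_K,\F_p)$ has dimension at most $d(G_K)+1$, and $\sigma$ acts on it by $-1$.
\end{lemma}

\begin{proof}
Let $Y$ be the curve of $K$, let $J$ be its Jacobian, and put $e=\dim J(\F_q)[p]$. Let $\Pi$ be the maximal pro-$p$ quotient of $\pi_1(Y)$. All cohomology has coefficients in $\F_p$ unless indicated.

By class field theory, $H^1(\Pi)^-$ has dimension $e$, and $H^1(\Pi)^+$ is spanned by the degree character. The space $H^2(\Pi)$ embeds in $H^2(Y)$, which is dual to $H^1(Y,\mu_p)$. As $p\nmid q-1$, the latter is $J(\F_q)[p]$, on which $\sigma$ acts by $-1$.

We have $G_K=\Pi/N$, where $N$ is normally generated by two Frobenius classes that are exchanged by $\sigma$. So each eigenspace of $H^1(N)^\Pi$ has dimension at most $1$. Consider the exact sequence
\[
0\to H^1(G_K)\to H^1(\Pi)\to H^1(N)^\Pi\to H^2(G_K)\to H^2(\Pi).
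\]
The degree character is nonzero on $N$, so $H^1(G_K)^+=H^2(G_K)^+=0$. The minus parts give $\dim H^2(G_K)\le 1-(e-d(G_K))+e=d(G_K)+1$.
\end{proof}

Average over the real $K$ whose discriminant has degree at most $n$. Landesman and Levy \cite[Theorem~1.3.2]{LL} prove the following: for every finite admissible $H$, and every $q$ as above that is sufficiently large in terms of $H$,
\begin{equation}\label{eq-LL}
\text{the average of }|\Sur_\sigma(G_K,H)|\text{ tends to }\frac1{[H:H^+]}=\frac1{|H^-|}\text{ as }n\to\infty.
\end{equation}
Their statement also prescribes a lifting invariant. Here it takes values in a $p$-group and has order dividing $q-1$, so it is trivial.

Let $\delta^-(q)$ and $\delta^+(q)$ be the lower and upper limits, as $n\to\infty$, of the proportion of these fields for which $G_K$ is infinite.

\begin{theorem}\label{thm-ff}
Let $p$ be an odd prime. For every sufficiently large odd prime power $q$ with $p\nmid q(q-1)$,
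\[
p^{-12}-p^{-13}\ \le\ \delta^-(q)\ \le\ \delta^+(q)\ \le\ 2p^{-12}+O(p^{-13}).
\]
\end{theorem}

\begin{proof}
In the Appendix we deduce two facts from \eqref{eq-LL}. As $q\to\infty$, the lower and upper densities of the fields with $d(G_K)=g$ tend to $w_g$. Likewise, for a finite admissible $H$, those of the fields with $G_K\cong H$ tend to $\Meas(H)$.

By Lemmas~\ref{lem-GS} and~\ref{lem-ff}, the group $G_K$ is infinite when $d(G_K)\ge3$. The argument of Corollary~\ref{cor-Q} therefore gives
\[
\sum_{g\ge3}w_g\ \le\ \liminf_{q\to\infty}\delta^-(q)\ \le\ \limsup_{q\to\infty}\delta^+(q)\ \le\ \iota_p.
\]
The result follows from Theorem~\ref{thm-main}.
\end{proof}

\section*{Appendix: From moments to frequencies}

It is known in much greater generality that moments determine frequencies; see \cite{BW,Sawin}. We give a short proof of the case used above.

Say that a function $f$ on admissible $\sigma$-groups \emph{has the predicted mean} if the lower and upper limits in $n$ of the average of $f(G_K)$ both tend to $\int f\,d\Meas$ as $q\to\infty$. Such functions form a vector space. By \eqref{eq-LL} and Lemma~\ref{lem-moment}, this space contains $N_H(G)=|\Sur_\sigma(G,H)|$ for every finite admissible $H$.

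Fix $H$ of rank $g$. Let $M_H(G)=N_H(G)$ if $d(G)=g$, and let $M_H(G)=0$ otherwise. Put $H_i=H\times(\Z/p)^i$, with $\sigma$ inverting the second factor. Surjectivity can be tested on Frattini quotients. So if $d(G)=g+e$ with $e\ge0$, then
\[
N_{H_i}(G)=N_H(G)\prod_{j=0}^{i-1}(p^{g+e}-p^{g+j})=N_H(G)\,p^{gi}\,|\GL_i(\F_p)|\binom{e}{i}_{\!p}.
\]

The Gaussian binomial coefficients satisfy
\[
\sum_{i=0}^m(-1)^ip^{i(i-1)/2}\binom{e}{i}_{\!p}=(-1)^mp^{m(m+1)/2}\binom{e-1}{m}_{\!p}\qquad(e\ge1),
\]
and the left side is $1$ when $e=0$. Hence the function
\[
S_m=\sum_{i=0}^m(-1)^i\frac{p^{i(i-1)/2-gi}}{|\GL_i(\F_p)|}\,N_{H_i}
\]
is at least $M_H$ for even $m$ and at most $M_H$ for odd $m$. Each $S_m$ has the predicted mean. The means of $S_m$ and $S_{m-1}$ differ by
\[
\frac{p^{m(m-1)/2-gm-m}}{|\GL_m(\F_p)|\,|H^-|},
\]
which tends to zero. So $M_H$ has the predicted mean. For $H=(\Z/p)^g$, the function $M_H$ is $|\GL_g(\F_p)|$ times the indicator function of rank $g$. This proves the first fact.

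Now let $\mathcal S$ be the finite set of isomorphism classes of admissible $\sigma$-groups of rank $g$ and $p$-class at most $c$, where $c\ge1$. For $H\in\mathcal S$ we have
\[
M_H(G)=\sum_{H'\in\mathcal S}N_H(H')\,\mathbf 1[G_c\cong H'].
\]
If $\mathcal S$ is ordered by size, the matrix $(N_H(H'))$ is triangular with nonzero diagonal. So each function $\mathbf 1[G_c\cong H]$ has the predicted mean. Taking $c$ larger than the $p$-class of $H$ proves the second fact.

\begin{thebibliography}{99}

\bibitem{AC} E.~Ahlqvist and M.~Carlson, \emph{Massey products in the \'etale cohomology of number fields}, arXiv:2207.06353.

\bibitem{AP} E.~Ahlqvist and R.~Pink, \emph{Schur $\sigma$-groups of type $(3,3)$ for $p=3$}, arXiv:2602.09889.

\bibitem{BKT} T.~Barron, D.~Kerner and M.~Tvalavadze, \emph{On varieties of Lie algebras of maximal class}, arXiv:1403.5793.

\bibitem{BBH1} N.~Boston, M.~R.~Bush and F.~Hajir, \emph{Heuristics for $p$-class towers of imaginary quadratic fields}, Math. Ann. \textbf{368} (2017), 633--669.

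\bibitem{BBH2} N.~Boston, M.~R.~Bush and F.~Hajir, \emph{Heuristics for $p$-class towers of real quadratic fields}, arXiv:1803.04047.

\bibitem{BW} N.~Boston and M.~M.~Wood, \emph{Non-abelian Cohen--Lenstra heuristics over function fields}, Compos. Math. \textbf{153} (2017), 1372--1390.

\bibitem{CL} H.~Cohen and H.~W.~Lenstra, Jr., \emph{Heuristics on class groups of number fields}, in Number Theory, Noordwijkerhout 1983, Lecture Notes in Math. \textbf{1068}, Springer, 1984, 33--62.

\bibitem{DDMS} J.~D.~Dixon, M.~P.~F.~du Sautoy, A.~Mann and D.~Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge Univ. Press, 1999.

\bibitem{GS} E.~S.~Golod and I.~R.~Shafarevich, \emph{On the class field tower}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{28} (1964), 261--272.

\bibitem{Khukhro} E.~I.~Khukhro, \emph{$p$-automorphisms of finite $p$-groups}, Cambridge Univ. Press, 1998.

\bibitem{KV} H.~Koch and B.~B.~Venkov, \emph{\"Uber den $p$-Klassenk\"orperturm eines imagin\"ar-quadratischen Zahlk\"orpers}, Ast\'erisque \textbf{24--25} (1975), 57--67.

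\bibitem{LL} A.~Landesman and I.~Levy, \emph{Homological stability for Hurwitz spaces and applications}, arXiv:2503.03861.

\bibitem{Luo} Y.~Luo, \emph{On Boston's unramified conjecture for $\GL_2$ and McLeman's $(3,3)$-conjecture}, arXiv:2609.37252.

\bibitem{McL} C.~McLeman, \emph{$p$-tower groups over quadratic imaginary number fields}, arXiv:1008.3003.

\bibitem{Pink} R.~Pink, \emph{Schur $\sigma$-groups of type $(3,3)$}, arXiv:2505.05580.

\bibitem{PR} R.~Pink and L.~\'A.~Rubio, \emph{A Cohen--Lenstra heuristic for Schur $\sigma$-groups}, arXiv:2505.05569.

\bibitem{Sawin} W.~Sawin, \emph{Identifying measures on non-abelian groups and modules by their moments via reduction to a local problem}, arXiv:2006.04934.

\bibitem{Schoof} R.~Schoof, \emph{Infinite class field towers of quadratic fields}, J. Reine Angew. Math. \textbf{372} (1986), 209--220.

\bibitem{Vinberg} E.~B.~Vinberg, \emph{On the theorem concerning the infinite-dimensionality of an associative algebra}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{29} (1965), 209--214.

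\end{thebibliography}

\end{document}
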